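\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conn}{\operatorname{Con}^\omega}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\ulim}{\lim\nolimits^\omega}
\newcommand{\cangle}{\overline\angle}

\begin{document}

\title[The Tits cone as a limit of asymptotic cones]{The Tits cone as a limit of asymptotic cones:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kent and Ricks proved that the direct limit of the asymptotic cones of a proper cocompact CAT(0) space is the Euclidean cone on its Tits boundary, and that the visual topology determines the projections to this limit. We give a short proof by triangle comparison and compactness. A single distance formula identifies the limit and the projections for every proper CAT(0) space. An estimate on comparison angles replaces the theorem of Geoghegan and Ontaneda on almost geodesic completeness, so no cohomology enters.
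\end{abstract}

\maketitle

\section{Introduction}

There are two familiar ways to attach a cone at infinity to a CAT(0) space $X$. One may rescale $X$ by a divergent sequence and take an ultralimit, which gives an asymptotic cone. Or one may form the Tits cone $\cone(\partial_TX)$, whose points are the geodesic rays of all speeds issuing from a basepoint. The Tits cone embeds isometrically in each asymptotic cone with constant basepoint \cite[Lemma 10.6]{Kleiner}, a fact attributed to Leeb in \cite{Isleifsson}. The asymptotic cone is usually much larger.

Kent and Ricks showed that the difference disappears if the scaling sequence is allowed to vary. Sliding points toward the basepoint maps each asymptotic cone to those with slower scaling sequences. For proper cocompact $X$, the direct limit of these maps is the Tits cone \cite[Theorem 4.18]{KentRicks}. We reprove their theorem in the following slightly stronger form.

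\begin{thmA}[Theorem \ref{direct limit}]
For every proper CAT(0) space $X$, the asymptotic cones of $X$, connected by geodesic retraction, have direct limit isometric to $\cone(\partial_TX)$. The projection to this limit sends a point $(x_n)$ at distance $t>0$ from the basepoint to $(t,\ulim x_n)$, where the ultralimit is taken in the visual compactification.

If $X$ is also cocompact, the projection from the cone with scaling sequence $(d_n)$ is the only map sending $\bigl(\alpha_n(td_n)\bigr)$ to $(t,\ulim\alpha_n)$ for all $t\ge0$ and all sequences $(\alpha_n)$ in the visual boundary.
\end{thmA}

\noindent The proof in \cite{KentRicks}, which is the only earlier one we know, begins by parametrizing each asymptotic cone by sequences of rays. This uses the theorem of Geoghegan and Ontaneda \cite{GO} that in a noncompact proper cocompact CAT(0) space every point is uniformly close to a ray from the basepoint. That theorem builds on \cite{Ontaneda} and rests on the nonvanishing of compactly supported cohomology. Kent and Ricks then embed the Tits cone by applying the Flat Sector Theorem inside the asymptotic cone. Finally they show that every sequence of rays retracts into the embedded copy.

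We map in the opposite direction. A point of an asymptotic cone is a sequence of segments, and these converge to a ray. Lemma \ref{distance} shows that the distance between two points in the direct limit equals the distance between their rays. This identifies the limit and the projections, with no need for cocompactness or for an embedding theorem. The last assertion of the theorem does require each point to be represented by a sequence of rays. However, an asymptotic cone ignores sublinear errors, and in Proposition \ref{surjective} we obtain rays with sublinear error directly.

Several ingredients have precedents. The description of the Tits cone by rays of arbitrary speed is standard \cite{Kleiner,KleinerLang}. So is the passage from segments to a limiting ray; as we recall, it gives a non-expansive retraction onto the Tits cone already in \cite{Kleiner}. The choice of a slow scaling sequence in Lemma \ref{distance} is an instance of overspill in nonstandard analysis \cite{Robinson}, and is a variant of the choice in \cite[Lemma 4.16]{KentRicks}. Proposition \ref{surjective} combines the usual construction of a line in a cocompact space with the idea of joining the basepoint to an end of that line. The latter idea appears for hyperbolic groups in the introduction of \cite{Ontaneda}.

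Sections \ref{boundaries} and \ref{limits} collect definitions and textbook facts. The proof occupies Section \ref{main section}.

\section{Visual and Tits boundaries}\label{boundaries}

Throughout, $X$ is a proper CAT(0) space with basepoint $o$, and $|x|=\dist(o,x)$. We call $X$ \emph{cocompact} if the translates of some compact set under the isometry group cover $X$. We assume that $X$ is unbounded. (If $X$ is bounded, all its asymptotic cones are points, and so by convention is the cone on its empty boundary.)

Write $\cangle_p(y,z)$ for the angle at $p$ in a Euclidean comparison triangle for $p,y,z$. The following facts are Propositions II.1.7, II.2.2 and II.8.2 of \cite{BH}.

\begin{enumerate}
\item[(M)] \emph{Monotonicity.} If $y'\in[p,y]$ and $z'\in[p,z]$ differ from $p$, then $\cangle_p(y',z')\le\cangle_p(y,z)$.
\item[(C)] \emph{Convexity.} For constant speed geodesics $\gamma,\gamma'$, the function $h(s)=\dist\bigl(\gamma(s),\gamma'(s)\bigr)$ is convex. In particular, if $h(0)=0$ then $h(s)/s$ is nondecreasing.
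\item[(R)] \emph{Asymptotic rays.} Given a unit speed ray $c$ and a point $p$, there is a unit speed ray $\beta$ from $p$ with $\dist\bigl(\beta(s),c(s)\bigr)$ bounded. By (C), this distance is nonincreasing in $s$.
\end{enumerate}

\begin{defn}[Visual compactification]
Let $\partial X$ be the set of unit speed rays from $o$, and put $\overline X=X\cup\partial X$. For $z\in X$, let $\sigma_z\colon[0,\infty)\to X$ run at unit speed from $o$ to $z$ and then stop. For $z\in\partial X$, let $\sigma_z=z$. The \emph{visual topology} on $\overline X$ is the topology of pointwise convergence of the paths $\sigma_z$; see \cite[II.8.5]{BH}. Since $X$ is proper and unbounded, $\overline X$ is compact and $\partial X$ is closed and nonempty. We write $\partial_\infty X$ for $\partial X$ with this topology.
\end{defn}

\begin{defn}[Tits cone]
The \emph{angle metric} on $\partial X$ is
\[\angle(\alpha,\beta)=\sup_{s,s'>0}\cangle_o\bigl(\alpha(s),\beta(s')\bigr),\]
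and the \emph{Tits boundary} $\partial_TX$ is $\partial X$ with the associated length metric $\dist_T$. Points at angle less than $\pi$ are joined by a geodesic for the angle metric \cite[Theorem II.9.13]{BH}, so $\min\{\pi,\dist_T\}=\angle$. The Euclidean cone $\cone(\partial_TX)$ is therefore $[0,\infty)\times\partial X$, with $\{0\}\times\partial X$ collapsed to a point and with the metric
\[\dist\bigl((a,\alpha),(b,\beta)\bigr)^2=a^2+b^2-2ab\cos\angle(\alpha,\beta).\]
\end{defn}

We identify $(a,\alpha)$ with the path $s\mapsto\alpha(as)$. Thus $\cone(\partial_TX)$ is the set of rays from $o$ of constant speed $a\ge0$.

\begin{lem}\label{tits}
For $\rho,\rho'\in\cone(\partial_TX)$,
\[\dist(\rho,\rho')=\sup_{s>0}\frac{\dist\bigl(\rho(s),\rho'(s)\bigr)}{s}.\]
\end{lem}

\begin{proof}
Write $\rho=(a,\alpha)$ and $\rho'=(b,\beta)$. The claim is clear if $ab=0$. Otherwise the square of the quotient is $a^2+b^2-2ab\cos\cangle_o\bigl(\alpha(as),\beta(bs)\bigr)$. By (M), this comparison angle increases to $\angle(\alpha,\beta)$ as $s\to\infty$.
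\end{proof}

\section{Metric limits}\label{limits}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$, and write $\ulim$ for the limit along $\omega$. Every sequence in a compact Hausdorff space has a unique such limit. ``Almost surely'' means for all $n$ in some member of $\omega$, and the terms of a sequence need only be defined almost surely.

\begin{defn}[Asymptotic cones]
A \emph{scaling sequence} is a sequence $d=(d_n)$ of positive numbers with $\ulim d_n=\infty$. The \emph{asymptotic cone} $C_d=\conn\bigl(X,(o),d\bigr)$ consists of the sequences $x=(x_n)$ in $X$ with $|x_n|/d_n$ bounded, with
\[\dist(x,y)=\ulim\frac{\dist(x_n,y_n)}{d_n}\]
and with sequences at distance zero identified. Put $|x|=\ulim|x_n|/d_n$.
\end{defn}

\begin{defn}[Connecting maps]
Write $e\preceq d$ if $e_n\le d_n$ almost surely. Any two scaling sequences are comparable. For $x=(x_n)\in C_d$, let
\[\gamma^x_n\colon[0,d_n]\to X\]
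be the constant speed geodesic from $o$ to $x_n$. For a scaling sequence $e\preceq d$, define
\[\Theta^d_e\colon C_d\to C_e,\qquad \Theta^d_e(x)=\bigl(\gamma^x_n(e_n)\bigr).\]
\end{defn}

The point $\gamma_n^x(e_n)$ lies on $[o,x_n]$ at distance $\frac{e_n}{d_n}|x_n|$ from $o$, so these are the geodesic retraction maps of \cite{KentRicks}. By (C) they are well defined and non-expansive. The segments belonging to $\Theta^d_e(x)$ are restrictions of those belonging to $x$, so $\Theta^e_f\circ\Theta^d_e=\Theta^d_f$ for $f\preceq e\preceq d$.

\begin{defn}[Direct limit]
For $x\in C_d$ and $y\in C_{d'}$, put
\[\underline{\dist}(x,y)=\inf_{e\preceq d,\,d'}\dist\bigl(\Theta^d_e(x),\Theta^{d'}_e(y)\bigr).\]
The \emph{direct limit} $C_{\lim}$ is the metric space obtained from the disjoint union of all the $C_d$ by identifying points at $\underline{\dist}$-distance zero. The \emph{projection} $\Theta_d\colon C_d\to C_{\lim}$ sends a point to its class.
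\end{defn}

\section{The direct limit of asymptotic cones}\label{main section}

\begin{defn}[From rays to points]
For $t\ge0$, a ray $\alpha\in\partial X$ and a sequence $(\alpha_n)$ in $\partial X$, define points of $C_d$ by
\[\Psi_d(t,\alpha)=\bigl(\alpha(td_n)\bigr),\qquad \Psi^\omega_d\bigl(t,(\alpha_n)\bigr)=\bigl(\alpha_n(td_n)\bigr).\]
\end{defn}

In \cite{KentRicks}, sequences $(\alpha_n)$ and $(\beta_n)$ with $\ulim\angle(\alpha_n,\beta_n)=0$ are identified. By Lemma \ref{tits} they give the same point of $C_d$, so we may ignore this identification.

The next proposition is the only step that uses cocompactness. It is needed only for the last assertion of Theorem \ref{direct limit}.

\begin{prop}\label{surjective}
If $X$ is cocompact, then $\Psi^\omega_d$ is surjective.
\end{prop}

\begin{proof}
Let $x=(x_n)\in C_d$ and $t=|x|$. If $t=0$, then $x=\Psi^\omega_d\bigl(0,(\alpha_n)\bigr)$ for any rays $\alpha_n$. So assume $t>0$, whence $\ulim|x_n|=\infty$. Put
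\[r_n=|x_n|-\sqrt{|x_n|},\qquad p_n=\sigma_{x_n}(r_n),\qquad q_n=\sigma_{x_n}(r_n-1).\]
Then $(p_n)$ also represents $x$, and $\ulim r_n/d_n=t$.

We first continue $[o,p_n]$ by a ray, almost without turning. Choose isometries $g_n$ taking $p_n$ into a fixed compact set. Since $r_n$ and $|x_n|-r_n$ both diverge along $\omega$,
\[c(s)=\ulim g_n\sigma_{x_n}(r_n+s),\qquad s\in\mathbb R,\]
is a geodesic line. By (R), there is a unit speed ray $\beta_n$ from $p_n$ with
\[\dist\bigl(g_n\beta_n(1),c(1)\bigr)\le\dist\bigl(g_np_n,c(0)\bigr).\]
Hence $\ulim g_n\beta_n(1)=c(1)$. Also $\ulim g_nq_n=c(-1)$, so $\ulim\dist\bigl(q_n,\beta_n(1)\bigr)=2$. Both $q_n$ and $\beta_n(1)$ are at distance $1$ from $p_n$, so the numbers
\[\theta_n=\pi-\cangle_{p_n}\bigl(q_n,\beta_n(1)\bigr)\]
satisfy $\ulim\theta_n=0$.

Now fix $n$ with $r_n>1$, and let $z=\beta_n(T)$ with $T\ge2r_n$, so that $|z|\ge r_n$. By (M) we have $\cangle_{p_n}(o,z)\ge\pi-\theta_n$. The angles of a Euclidean triangle sum to $\pi$, so $\cangle_o(p_n,z)\le\theta_n$. By (M) again, $\cangle_o\bigl(p_n,\sigma_z(r_n)\bigr)\le\theta_n$, and therefore
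\[\dist\bigl(p_n,\sigma_z(r_n)\bigr)\le r_n\theta_n.\]
As $T\to\infty$, the points $z$ accumulate in $\overline X$ at some $\alpha_n\in\partial X$, and then $\dist\bigl(p_n,\alpha_n(r_n)\bigr)\le r_n\theta_n$. Consequently
\[\ulim\frac{\dist\bigl(p_n,\alpha_n(td_n)\bigr)}{d_n}\le\ulim\frac{r_n\theta_n+|r_n-td_n|}{d_n}=0,\]
which says that $x=\Psi^\omega_d\bigl(t,(\alpha_n)\bigr)$.
\end{proof}

\begin{defn}[From points to rays]
For $x\in C_d$ and $s\ge0$, put
\[P_d(x)(s)=\ulim\gamma^x_n(s).\]
The limit exists because $X$ is proper, and by (C) it does not depend on the representative of $x$. Since $\gamma^x_n$ has speed $|x_n|/d_n$, the path $P_d(x)$ is a ray from $o$ of speed $|x|$. This defines a map $P_d\colon C_d\to\cone(\partial_TX)$.
\end{defn}

\begin{lem}[Distance formula]\label{distance}
For all $x\in C_d$ and $y\in C_{d'}$,
\[\underline{\dist}(x,y)=\dist\bigl(P_d(x),P_{d'}(y)\bigr).\]
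\end{lem}

\begin{proof}
Let $L$ be the right-hand side, and put $h_n(s)=\dist\bigl(\gamma^x_n(s),\gamma^y_n(s)\bigr)$ for $0\le s\le\min\{d_n,d'_n\}$. By Lemma \ref{tits} and the definition of the connecting maps,
\[L=\sup_{s>0}\ \ulim\frac{h_n(s)}{s},\qquad
\underline{\dist}(x,y)=\inf_{e\preceq d,\,d'}\ \ulim\frac{h_n(e_n)}{e_n}.\]

For any $s>0$ and any $e\preceq d,d'$, we have $s\le e_n$ almost surely, and then $h_n(s)/s\le h_n(e_n)/e_n$ by (C). Thus $L\le\underline{\dist}(x,y)$.

Conversely, let $e_n$ be the largest positive integer $k$ such that
\[k\le\min\{d_n,d'_n\}\qquad\text{and}\qquad h_n(k)\le Lk+1,\]
with $e_n=1$ if there is none. Each fixed $k$ satisfies both conditions almost surely, because $\ulim h_n(k)\le Lk$. Hence $e=(e_n)$ is a scaling sequence with $e\preceq d,d'$, and
\[\underline{\dist}(x,y)\le\ulim\frac{h_n(e_n)}{e_n}\le\ulim\Bigl(L+\frac1{e_n}\Bigr)=L.\qedhere\]
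\end{proof}

\begin{thm}\label{direct limit}
Let $X$ be a proper CAT(0) space and $d$ a scaling sequence.
\begin{enumerate}[(i)]
\item The map $\Theta_d\circ\Psi_d$ is an isometry from $\cone(\partial_TX)$ onto $C_{\lim}$, and it does not depend on $d$.
\item If $x=(x_n)\in C_d$ and $|x|>0$, then
\[\Theta_d(x)=\Theta_d\circ\Psi_d\bigl(|x|,\ulim x_n\bigr),\]
where the ultralimit is taken in $\overline X$.
\item For every $t\ge0$ and every sequence $(\alpha_n)$ in $\partial X$,
\[\Theta_d\circ\Psi^\omega_d\bigl(t,(\alpha_n)\bigr)=\Theta_d\circ\Psi_d\bigl(t,\ulim\alpha_n\bigr),\]
where the ultralimit is taken in $\partial_\infty X$. If $X$ is cocompact, this equation determines $\Theta_d$ on all of $C_d$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{distance}, there is a distance-preserving map $P\colon C_{\lim}\to\cone(\partial_TX)$ with $P\circ\Theta_d=P_d$ for every $d$.

If $x=\Psi^\omega_d\bigl(t,(\alpha_n)\bigr)$, then $\gamma^x_n(s)=\alpha_n(ts)$. The visual topology is that of pointwise convergence, so
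\begin{equation}\label{on rays}
P\circ\Theta_d\circ\Psi^\omega_d\bigl(t,(\alpha_n)\bigr)=\bigl(t,\ulim\alpha_n\bigr).
\end{equation}
For constant sequences this says that $P\circ\Theta_d\circ\Psi_d$ is the identity. So $P$ is onto and $\Theta_d\circ\Psi_d=P^{-1}$, which proves (i). Applying $P^{-1}$ to \eqref{on rays} gives the equation in (iii). If $X$ is cocompact, Proposition \ref{surjective} shows that this equation prescribes the value of $\Theta_d$ at every point.

For (ii), let $t=|x|$ and $\xi=\ulim x_n$. Since $\ulim|x_n|=\infty$, we have $\xi\in\partial X$. The paths $\sigma_{x_n}$ are $1$-Lipschitz, so
\[P_d(x)(s)=\ulim\sigma_{x_n}\bigl(s|x_n|/d_n\bigr)=\ulim\sigma_{x_n}(ts)=\xi(ts).\]
Thus $P\circ\Theta_d(x)=(t,\xi)$, and we apply $P^{-1}$.
\end{proof}

\begin{rmk}
The proof of Lemma \ref{distance} shows that the infimum defining $\underline{\dist}$ is attained. In particular, two points with the same image in $C_{\lim}$ already have the same image in some asymptotic cone.
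\end{rmk}

\begin{exa}
Proposition \ref{surjective} can fail without cocompactness. Let $X$ be the half-line $[0,\infty)$, based at $0$, with a segment of length $n$ attached at each positive integer $n$. Let $x_n$ be the free end of that segment, and let $d_n=n$. The half-line is the only ray $\alpha$ from $0$, and $x_n$ is at distance $n$ from it. So $(x_n)$ is not in the image of $\Psi^\omega_d$. Theorem \ref{direct limit}(ii) still gives its projection, namely $(2,\alpha)$.
\end{exa}

\section{Questions}

The rays constructed in Proposition \ref{surjective} pass at distance sublinear in $|x_n|$ from $x_n$. This is all that an asymptotic cone can detect, but it is weaker than the uniform bound of \cite{GO}.

\begin{quest}
Can the uniform bound also be proved using only triangle comparison and compactness?
\end{quest}

\end{document}
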